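# Reduction by stages for W-algebras by a change of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Creutzig, Fasquel, Linshaw and Nakatsuka conjectured that every W-algebra of type A is an iterated hook-type reduction. Their main theorem proves three cases by computing operator product expansions. We give a short proof of the whole conjecture, for vertex algebras and for modules, at every level. The two BRST complexes are related by finitely many explicit changes of variables, each of which splits off a contractible $\beta\gamma bc$ system. Each of the three original cases needs only two such steps.

## 1. Introduction

### 1.1 The problem and earlier work

Let $\lambda=(\lambda_1\le\dots\le\lambda_n)$ be a partition of $N$. Put $N_i=\lambda_1+\dots+\lambda_i$, and let $\widehat\lambda_i=(1^{N_{i-1}},\lambda_i)$, a hook partition of $N_i$. The quantum Hamiltonian reduction $H_{f_{\widehat\lambda_i}}$ for $\mathfrak{sl}_{N_i}$ leaves an affine action of $\mathfrak{sl}_{N_{i-1}}$, so these reductions can be composed. Conjecture A of [CFLN] states that
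$$
\mathcal W^k(\mathfrak{sl}_N,f_\lambda)\cong H_{f_{\widehat\lambda_1}}\cdots H_{f_{\widehat\lambda_n}}\big(V^k(\mathfrak{sl}_N)\big),\tag{1}
$$
and that the corresponding functors on the Kazhdan–Lusztig category are naturally isomorphic. The main theorem of [CFLN], Theorem A, proves three cases of (1) for all $k$:
$$
\begin{aligned}
H_{f_2}\big(\mathcal W^k(\mathfrak{sl}_4,f_{1^2,2})\big)&\cong \mathcal W^k(\mathfrak{sl}_4,f_{2,2}),\\
H_{f_2}\big(\mathcal W^k(\mathfrak{sl}_5,f_{1^2,3})\big)&\cong \mathcal W^k(\mathfrak{sl}_5,f_{2,3}),\\
H_{f_{1,2}}\big(\mathcal W^k(\mathfrak{sl}_5,f_{1^3,2})\big)&\cong \mathcal W^k(\mathfrak{sl}_5,f_{1,2,2}).
\end{aligned}\tag{2}
$$
The subscripts in (2) are partitions. The proof uses the explicit OPEs of these six W-algebras, explicit inverse reductions, and an equality of characters (their Theorem B).

The best general result at all levels that I know is due to Genra and Juillard [GJ]. They prove reduction by stages under compatibility conditions on two good gradings, which cover the three pairs of orbits in (2). Their proof uses reduction by stages for Slodowy slices, arc spaces, a new BRST complex and a new vanishing theorem. They leave Conjecture A for future work and state a related conjecture, their Conjecture 4.

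Partial reductions between adjacent orbits in type A, including modules, were constructed at generic level by Fasquel and Nakatsuka [FN] using Wakimoto realisations. Butson and Nair [BN] have a geometric approach, also at generic level. Further cases appear in [FFFN, FKN] and, for superalgebras, in [CKLSS].

### 1.2 Results

Let $\mathfrak g$ be a simple Lie algebra with normalised invariant form $(\,\cdot\,|\,\cdot\,)$, and let $k\in\mathbb C$. Let $\mathrm{KL}_k(\mathfrak g)$ be the category of level $k$ modules $M=\bigoplus_\Delta M_\Delta$ over $\widehat{\mathfrak g}$ such that $a_{(n)}M_\Delta\subset M_{\Delta-n}$ and $\mathfrak g[z]$ acts locally finitely. It contains the modules with property (P) of [CFLN].

An *algebra in* $\mathrm{KL}_k(\mathfrak g)$ is a vertex algebra $V$ with a homomorphism $V^k(\mathfrak g)\to V$ that makes it an object of this category. Reduction functors send such algebras to vertex algebras, and their modules to modules.

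For two such functors, write $F\simeq G$ if there is a natural isomorphism $F\to G$ on $\mathrm{KL}_k(\mathfrak g)$ with the following property. For every algebra $V$ and every $V$-module $M$ in this category, $F(V)\to G(V)$ is an isomorphism of vertex algebras, and $F(M)\to G(M)$ is a compatible isomorphism of modules.

We write $\mathfrak{sl}_2$-triples as $(e,2h,f)$ and allow the zero triple.

**Theorem 1.** *Let $\mathfrak l\subset\mathfrak g$ be simple Lie algebras. Let $(e_1,2h_1,f_1)$ be a triple in $\mathfrak g$ commuting with $\mathfrak l$, and let $(e_2,2h_2,f_2)$ be a triple in $\mathfrak l$. Assume:*

$(\ast)$ *under the two triples, every irreducible constituent $\mathbb C^{m_1}\otimes\mathbb C^{m_2}$ of $\mathfrak l^\perp$ has $m_1\ge m_2$.*

*Then $H_{f_2}\circ H_{f_1}\simeq H_{f_1+f_2}$ on $\mathrm{KL}_k(\mathfrak g)$ for every $k\in\mathbb C$. The isomorphism preserves gradings and, when these are defined, conformal vectors.*

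**Corollary 2.** *For every partition $\lambda$ of $N$ and every $k\in\mathbb C$,*
$$H_{f_\lambda}\simeq H_{f_{\widehat\lambda_1}}\cdots H_{f_{\widehat\lambda_n}}\quad\text{on }\mathrm{KL}_k(\mathfrak{sl}_N),$$
*compatibly with gradings and conformal vectors. In particular, Theorems A and B of [CFLN] and both parts of their Conjecture A hold.*

To my knowledge the proof is new, and so are both statements in this generality. We also obtain [GJ, Conjecture 4]. Condition $(\ast)$ was proposed in [CFLN, end of §2.4] as a condition for equality of characters. The separate results of [CFLN] on inverse reduction and collapsing levels are not treated here.

The argument needs no OPEs of W-algebras, characters, screening operators or geometry. Besides Wick's theorem, it uses two standard facts about a single reduction, stated in §2. Both are already used in [CFLN, §2.3] to set up the iterated reduction.

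Several ideas are borrowed:

- Viewing two reductions as a double complex goes back to Madsen and Ragoucy [MR].
- Deforming a grading and exchanging isotropic subspaces comes from root exchange for Whittaker models [GRS, GGS] and from the comparison of good gradings [BG].
- The decoupling of a $\beta\gamma bc$ system is the quartet mechanism of Kugo and Ojima [KO].
- Automorphisms of BRST complexes are used for a different purpose in [ACF].

## 2. BRST complexes

Products of fields are normally ordered. Two elements *commute* if their $\lambda$-bracket is zero.

Fix a triple $(e,2h,f)$, and put $\chi=(f|\,\cdot\,)$ and $\omega(a,a')=\chi([a,a'])$. Let $\mathfrak u\subset\mathfrak g$ be a subalgebra consisting of nilpotent elements. By Engel's theorem, both $(\,\cdot\,|\,\cdot\,)$ and the Killing form of $\mathfrak u$ vanish on $\mathfrak u$.

Let $S(\mathfrak u)=\mathfrak u/\operatorname{rad}(\omega|_{\mathfrak u})$. Let $\Phi(\mathfrak u)$ be the $\beta\gamma$ system of this symplectic space. It has even generators $\Phi_a$, depending linearly on the class of $a\in\mathfrak u$, with $[\Phi_a{}_\lambda\Phi_{a'}]=\omega(a,a')$. We identify $\operatorname{Sym}^2S(\mathfrak u)$ with the span of the products $\Phi_a\Phi_{a'}$.

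**Definition.** A *datum* is such a subalgebra $\mathfrak u$ together with a linear map $q:\mathfrak u\to\operatorname{Sym}^2S(\mathfrak u)$ for which the elements
$$J_a=a+\chi(a)+\Phi_a+q(a)\in V^k(\mathfrak g)\otimes\Phi(\mathfrak u)$$
satisfy $[J_a{}_\lambda J_{a'}]=J_{[a,a']}$.

For $q=0$ the bracket equals $[a,a']+\chi([a,a'])$. Hence
$$(\mathfrak u,0)\text{ is a datum whenever }[\mathfrak u,\mathfrak u]\subset\operatorname{rad}(\omega|_{\mathfrak u}).\tag{3}$$

Choose a basis $(v_i)$ of $\mathfrak u$. Let $F(\mathfrak u)$ be the $bc$ system with odd generators $b_a$, linear in $a\in\mathfrak u$, and $c^i$, where $[b_{v_i}{}_\lambda c^j]=\delta_i^j$. They have cohomological degrees $-1$ and $1$. For a datum, set
$$
C(\mathfrak u,q;M)=M\otimes\Phi(\mathfrak u)\otimes F(\mathfrak u),\qquad
Q=\sum_iJ_{v_i}c^i-\frac12\sum_{i,j}b_{[v_i,v_j]}c^ic^j,\qquad d=Q_{(0)}.
$$
As usual, $[Q_\lambda Q]=0$. The single contractions cancel by the current relations and the Jacobi identity, and the double contractions give the Killing form of $\mathfrak u$, which is zero. Thus $dQ=0$ and $d^2=0$.

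Call two data *equivalent* if their cohomology functors are related by $\simeq$.

Let $\mathfrak g_{>0}$ be the positive part for $\operatorname{ad}h$. The complex $C_f(M)=C(\mathfrak g_{>0},0;M)$ is the Kac–Roan–Wakimoto complex used in [CFLN, §2.1]. Write $H^i_f(M)$ for its cohomology and $H_f=H_f^0$. By definition, $\mathcal W^k(\mathfrak g,f)=H_f(V^k(\mathfrak g))$.

If $\mathfrak u$ is $\operatorname{ad}h$-stable, the space $C(\mathfrak u,q;M)$ has a *weight* grading. On $M$ it is the given degree minus $h_{(0)}$. If $[h,v_i]=mv_i$, then $\Phi_{v_i}$ and $b_{v_i}$ have weight $1-m$, and $c^i$ has weight $m$. The differential of $C_f(M)$ preserves weight.

Here are the two facts we cite.

**Fact A** (Arakawa [Ar1, §4]; see also [Ar2, Remark 6.21]). *For every $k$, every $f$ and every $M\in\mathrm{KL}_k(\mathfrak g)$, we have $H^i_f(M)=0$ for $i\ne0$.*

It is enough to know this for finitely generated $M$, which are bounded below with finite-dimensional homogeneous components. Every object is a directed union of such modules, and cohomology commutes with directed unions.

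**Fact B** (Kac–Roan–Wakimoto [KRW, Theorem 2.4]). *Let $\mathfrak l$ be a simple subalgebra commuting with the triple. For $a\in\mathfrak l$, let $q(a)\in\operatorname{Sym}^2\mathfrak g_{1/2}$ be the element with $[q(a)_\lambda\Phi_v]=\Phi_{[a,v]}$. With $(v_i)$ a basis of $\mathfrak g_{>0}$, the elements*
$$\widehat a=a+q(a)+\sum_i b_{[a,v_i]}c^i$$
*are closed, have weight one, and define a homomorphism $V^{k'}(\mathfrak l)\to C_f(V^k(\mathfrak g))$ for a certain level $k'$. They are primary for the standard conformal vector, recalled in §6.*

These are the currents with which a second reduction is performed.

## 3. The change of variables

Let $K$ be the tensor product of one $\beta\gamma$ system and one $bc$ system, with $[\beta_\lambda\gamma]=[b_\lambda c]=1$ and differential $(\beta c)_{(0)}$. As a complex, $K$ is the free supercommutative algebra on the four generators and their derivatives, with
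$$\partial^n\gamma\mapsto\partial^nc,\qquad \partial^nb\mapsto\partial^n\beta .$$
This is a Koszul complex, so $H(K)=\mathbb C\cdot1$.

**Lemma 3.** *Let $(\mathfrak u,q)$ be a datum. Suppose that $x,y\in\mathfrak u$ satisfy*
$$\omega(y,x)=1,\qquad q(y)=0,\qquad \Phi_x\text{ commutes with }q(\mathfrak u).$$
*Put $\mathfrak u'=\{a\in\mathfrak u:\omega(a,x)=0\}$, and obtain $q'$ from $q|_{\mathfrak u'}$ by setting $\Phi_x=0$. Then $(\mathfrak u',q')$ is a datum, and there is an isomorphism of complexes*
$$C(\mathfrak u,q;M)\cong C(\mathfrak u',q';M)\otimes K\qquad(M\in\mathrm{KL}_k(\mathfrak g))$$
*that makes the two data equivalent.*

*Proof.* **Splitting the fields.** Put $\beta=\Phi_y$ and $\gamma=\Phi_x$. For every $a\in\mathfrak u$, the bracket $[J_a{}_\lambda\gamma]=\omega(a,x)$ is a scalar. The Jacobi identity therefore gives $\omega([\mathfrak u,\mathfrak u],x)=0$. So $\mathfrak u'$ is an ideal, and $\mathfrak u=\mathfrak u'\oplus\mathbb Cy$.

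Identify $S(\mathfrak u')$ with the orthogonal complement of $x$ and $y$ in $S(\mathfrak u)$. Let $b,c$ be the ghosts of $y$. Then
$$\Phi(\mathfrak u)\otimes F(\mathfrak u)=\Phi(\mathfrak u')\otimes F(\mathfrak u')\otimes K.$$
For $a\in\mathfrak u'$, the current $J_a$ commutes with $\gamma$, so it does not involve $\beta$. On elements not involving $\beta$, setting $\gamma=0$ is a homomorphism of vertex algebras. It sends $J_a$ to the current of $(\mathfrak u',q')$, so this pair is a datum. Write $C'=C(\mathfrak u',q';V^k(\mathfrak g))$, and let $Q'\in C'$ be its BRST element.

Take a basis $(v_i)$ of $\mathfrak u'$ and collect the terms of $Q$ that contain $c$:
$$Q=Q_\gamma+Bc,\qquad B=\beta+Y,\qquad Y=y+\chi(y)+\sum_ib_{[y,v_i]}c^i\in C'.$$
Here $Q_\gamma$ lies in $C'[\gamma]:=C'\otimes\mathbb C[\gamma,\partial\gamma,\dots]$ and becomes $Q'$ at $\gamma=0$. Since $y$ is nilpotent,
$$[Y_\lambda Y]=\lambda\big(k(y|y)+\operatorname{tr}_{\mathfrak u'}(\operatorname{ad}y)^2\big)=0.$$
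Thus $B$ commutes with $Bc$. Also $[b_\lambda Q]=B=db$ and $dQ=0$, so
$$[B_\lambda Q]=d[b_\lambda Q]=d^2b=0.$$
Hence $B$ commutes with $Q_\gamma$.

**The automorphism.** Consider
$$R=(\gamma Y)_{(0)}=\sum_{n\in\mathbb Z}\gamma_{(-1-n)}Y_{(n)}.$$
We claim that $R$ is locally nilpotent on $C(\mathfrak u,q;M)$. All the modes in this sum commute, and all but finitely many summands kill a given vector. So it suffices to treat one summand.

- For $n<0$, the factor $\gamma_{(-1-n)}$ is a multiple of a partial derivative on a polynomial ring.
- For $n\ge0$, the factor $Y_{(n)}$ is the sum of $y_{(n)}$ and a ghost operator, and these commute. The first is locally nilpotent because $M\in\mathrm{KL}_k(\mathfrak g)$ and $y$ is nilpotent. For $n>0$, the second lowers the grading of $F(\mathfrak u')$ in which all generators have degree $\frac12$. For $n=0$, it is the derivation induced by the nilpotent map $\operatorname{ad}y$.

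So $\sigma=e^R$ is defined and is natural in $M$. Since $R$ is a zero mode, $\sigma$ is a vertex algebra automorphism when $M$ is an algebra, and it acts compatibly on modules.

**The transformed differential.** We have $R\beta=-Y$ and $RY=Rc=0$. Therefore $\sigma B=\beta$ and $\sigma c=c$. It follows that $\sigma Q_\gamma$ commutes with $\beta$.

Since $\gamma Y\in C'[\gamma]$, the element $\sigma Q_\gamma$ lies in $C'[\gamma]$. There the nonnegative modes of $\beta$ act, up to nonzero scalars, as the partial derivatives in $\gamma,\partial\gamma,\dots$. So $\sigma Q_\gamma$ is independent of these variables and equals its value at $\gamma=0$. This value is $Q'$, because $R$ maps $C'[\gamma]$ into the ideal generated by $\gamma$. We have proved
$$\boxed{\ \sigma Q=Q'+\beta c.\ }$$
Thus $\sigma$ is the required isomorphism of complexes. Since $H(K)=\mathbb C\cdot1$, the map $m\mapsto\sigma^{-1}(m\otimes1)$ is a quasi-isomorphism. It respects algebra and module structures. ∎

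## 4. Two reductions as one complex

From now on we work in the setting of Theorem 1, with $f=f_1+f_2$ and $h=h_1+h_2$. Accordingly $\chi=\chi_1+\chi_2$ and $\omega=\omega_1+\omega_2$.

Put $\mathfrak p=\mathfrak l^\perp$, so that $\mathfrak g=\mathfrak l\oplus\mathfrak p$ and $[\mathfrak l,\mathfrak p]\subset\mathfrak p$. We have $\chi_1([\mathfrak l,\mathfrak g])=0$ and $\chi_2(\mathfrak p)=0$. Hence
$$\chi|_{\mathfrak l}=\chi_2|_{\mathfrak l},\qquad \chi|_{\mathfrak p}=\chi_1|_{\mathfrak p},\qquad \omega(\mathfrak l,\mathfrak p)=0.\tag{4}$$

Let $\mathfrak n\subset\mathfrak p$ be the positive part of $\mathfrak g$ for $\operatorname{ad}h_1$. Subscripts on $\mathfrak l$ refer to $\operatorname{ad}h_2$. Put
$$\mathfrak u_0=\mathfrak l_{>0}\ltimes\mathfrak n .$$
By (4), $\Phi(\mathfrak u_0)=\Phi(\mathfrak n)\otimes\Phi(\mathfrak l_{>0})$. Define $q$ to be zero on $\mathfrak n$, and on $\mathfrak l_{>0}$ to be the map of Fact B for the first triple.

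Then $(\mathfrak u_0,q)$ is a datum:

- For two elements of $\mathfrak n$, the current relation is the one in $C_{f_1}$.
- For $a\in\mathfrak l_{>0}$ and $v\in\mathfrak n$, it follows from $[q(a)_\lambda\Phi_v]=\Phi_{[a,v]}$ and (4).
- For $a,a'\in\mathfrak l_{>0}$, it follows from the relation in $C_{f_2}$ and from $[q(a)_\lambda q(a')]=q([a,a'])$. The possible central term here is a multiple of a trace of $\operatorname{ad}a\operatorname{ad}a'$, which is zero.

Let $Q_1$ and $Q_2$ be the BRST elements of the two reductions, with the currents $\widehat a$ substituted in $Q_2$. The ghost part of $\widehat a$ supplies exactly the cubic terms for the brackets $[\mathfrak l_{>0},\mathfrak n]$. So $Q_1+Q_2$ is the BRST element of $(\mathfrak u_0,q)$. In other words,
$$C(\mathfrak u_0,q;M)=T\big(C_{f_1}(M)\big),\tag{5}$$
where, for a complex $A$ of $\widehat{\mathfrak l}$-modules, $T(A)$ is the direct sum total complex of $C_{f_2}(A^\bullet)$.

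**Lemma 4.** *The cohomology functor of $(\mathfrak u_0,q)$ is $\simeq H_{f_2}\circ H_{f_1}$.*

*Proof.* The complexes are unbounded, so we first check the following claim. If $A$ is an acyclic complex in $\mathrm{KL}_{k'}(\mathfrak l)$ whose differential preserves the grading, then $T(A)$ is acyclic.

A bounded acyclic complex is an iterated extension of complexes of the form $X\xrightarrow{\mathrm{id}}X$, so the claim holds for it. In general, let $w\in T(A)$ be a cocycle of degree $n$. Choose $p<n$ and $p'>p$ such that $w$ involves only $A^p,\dots,A^{p'-1}$. Writing $Z^i$ for the cocycles in $A^i$, consider the subcomplex
$$A'=\big(A^p\to\dots\to A^{p'-1}\to Z^{p'}\big).$$
Its quotient by $Z^p$, placed in degree $p$, is bounded and acyclic. Hence
$$H^n(T(A'))=H_{f_2}^{n-p}(Z^p)=0$$
by Fact A. So $w$ is a coboundary, which proves the claim. Taking cones, we see that $T$ preserves quasi-isomorphisms.

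Now let $A=C_{f_1}(M)$, graded by weight. It is a complex in $\mathrm{KL}_{k'}(\mathfrak l)$, because $\mathfrak l[z]$ acts locally finitely on each of $M$, $\Phi(\mathfrak n)$ and $F(\mathfrak n)$. By Fact A, both maps in
$$A\ \longleftarrow\ A^{<0}\oplus Z^0\ \longrightarrow\ H_{f_1}(M)\tag{6}$$
are quasi-isomorphisms. They are natural in $M$. For an algebra they are homomorphisms of vertex superalgebras preserving the currents $\widehat a$, and for modules they are compatible with the actions. Apply $T$ to (6), and use (5) and Fact A. ∎

## 5. Deforming the grading

It remains to connect $(\mathfrak u_0,q)$ with the datum that defines $H_f$.

Write $(i,j)$ for the joint eigenvalues of $(\operatorname{ad}h_1,\operatorname{ad}h_2)$. The functionals $\chi_1$ and $\chi_2$ are supported in bidegrees $(1,0)$ and $(0,1)$. For $s\in[0,1]$, put $\deg_s=i+sj$ and
$$\mathfrak u_s=\mathfrak l_{>0}\oplus\mathfrak p_{\deg_s\ge1/2},\qquad P_s=\mathfrak p_{\deg_s=1/2}=P_s^-\oplus P_s^0\oplus P_s^+.$$
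The last decomposition is by the sign of $j$. For $s=0$ we recover $\mathfrak u_0$, and $\mathfrak u_1$ is the positive part of $\mathfrak g$ for $\operatorname{ad}h$.

Since $\mathfrak u_s=\mathfrak l_{>0}+\mathfrak g_{\deg_s\ge1/2}$, it is a subalgebra. It has positive degree for $\deg_{s+\varepsilon}$ when $\varepsilon>0$ is small, so it consists of nilpotent elements.

**Lemma 5.** *Let $s\in[0,1]$.*

1. *The form $\omega_1$ is nondegenerate on $P_s$, and $\dim P_s^+=\dim P_s^-$.*
2. *The radical of $\omega$ on $\mathfrak u_s$ is $\mathfrak r_s=\mathfrak l_{\ge1}\oplus\mathfrak p_{\deg_s>1/2}$.*
3. *If $s>0$, then $(\mathfrak u_s,0)$ is a datum.*

*Proof.* (1) A weight vector of $\mathbb C^{m_1}\otimes\mathbb C^{m_2}$ killed by $f_1$ has $i=-(m_1-1)/2$ and $j\le(m_2-1)/2$. By $(\ast)$, the kernel of $\operatorname{ad}f_1$ on $\mathfrak p$ therefore lies in $\deg_s\le0$. This is the only use of $(\ast)$.

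It follows that $\operatorname{ad}f_1$ maps $P_s$ injectively into $\mathfrak p_{\deg_s=-1/2}\cong P_s^*$. This says that $\omega_1$ is nondegenerate on $P_s$. It pairs $j$ with $-j$, which gives the equality of dimensions.

(2) The functional $\chi$ vanishes in $\deg_s>1$. With (4), this shows that $\mathfrak r_s$ lies in the radical. The quotient is the orthogonal sum $\mathfrak l_{1/2}\oplus P_s$.

The form is nondegenerate on $\mathfrak l_{1/2}$ by $\mathfrak{sl}_2$-theory. For $s<1$ we have $\omega=\omega_1$ on $P_s$, because $\chi_2$ is supported in degree $s\neq1$, and so (1) applies. For $s=1$ the quotient is the $\frac12$-eigenspace of $\operatorname{ad}h$, on which $\omega$ is nondegenerate by $\mathfrak{sl}_2$-theory.

(3) We have $[\mathfrak l_{>0},\mathfrak l_{>0}]\subset\mathfrak l_{\ge1}$. For $s>0$, bracketing with $\mathfrak l_{>0}$ preserves $\mathfrak p$ and strictly raises $\deg_s$. Finally, the bracket of two elements of $\mathfrak p_{\deg_s\ge1/2}$ lies in $\mathfrak g_{\deg_s\ge1}\subset\mathfrak r_s$. So $[\mathfrak u_s,\mathfrak u_s]\subset\mathfrak r_s$, and criterion (3) of §2 applies. ∎

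Put $\mathcal D_0=(\mathfrak u_0,q)$, and $\mathcal D_s=(\mathfrak u_s,0)$ for $0<s\le1$.

**Lemma 6.** *The equivalence class of $\mathcal D_s$ is locally constant on $[0,1]$.*

*Proof.* Fix $s$ and let $\varepsilon>0$ be small. From the definition:

- If $s<1$, then $\mathfrak u_s=\mathfrak u_{s+\varepsilon}\oplus P_s^-$. In this case put $D=P_s^-$ and $I=P_s^+$.
- If $s>0$, then $\mathfrak u_s=\mathfrak u_{s-\varepsilon}\oplus P_s^+$. In this case put $D=P_s^+$ and $I=P_s^-$.

In either case $I$ is contained in $\mathfrak u_{s\pm\varepsilon}$, and we claim that it is $\omega$-orthogonal to $\mathfrak u_{s\pm\varepsilon}$. By (4) and Lemma 5(2), we need only check that $\omega(I,I\oplus P_s^0)=0$. In the first case $\omega=\omega_1$ on $P_s$, and this form pairs $j$ with $-j$. In the second case the two values of $j$ have negative sum, whereas a nonzero pairing requires sum $0$ or $1$.

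By Lemma 5, $I$ meets the radical trivially and $\dim I=\dim D$. So $\omega$ pairs $D$ perfectly with $I$, and $\mathfrak u_{s\pm\varepsilon}$ is the orthogonal complement of $I$ in $\mathfrak u_s$.

Choose a basis $y_1,\dots,y_r$ of $D$ consisting of joint eigenvectors, with $j(y_1)\le\dots\le j(y_r)$. Let $x_1,\dots,x_r$ be the basis of $I$ with $\omega(y_m,x_{m'})=\delta_{mm'}$. We apply Lemma 3 to the pairs $(x_1,y_1),\dots,(x_r,y_r)$ in turn. Before step $m$, the subalgebra is
$$\mathfrak u_{s\pm\varepsilon}\oplus\operatorname{span}(y_m,\dots,y_r),$$
which contains $x_m$ and $y_m$.

If $s>0$, the quadratic term is zero throughout. So Lemma 3 applies at every step, and we reach $\mathcal D_{s\pm\varepsilon}$.

If $s=0$, we must check the hypotheses on $q$. We have $q(y_m)=0$ because $y_m\in\mathfrak n$. Here $j(x_m)=-j(y_m)>0$, and every monomial in any $q(a)$ has positive total $j$-degree.

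Before step $m$, the variables available to $q$ correspond to $P_0^0$ and to $x_{m'},y_{m'}$ with $m'\ge m$. All of them have $j\le-j(y_m)$. A quadratic monomial containing $\Phi_{y_m}$ would thus have $j$-degree at most $0$, so none occurs. Hence $\Phi_{x_m}$ commutes with the quadratic terms, and Lemma 3 applies.

After the last step only variables with $j=0$ remain, so the quadratic term is zero. We have reached $\mathcal D_\varepsilon$. ∎

Since $[0,1]$ is connected, $\mathcal D_0$ and $\mathcal D_1$ are equivalent. The first computes $H_{f_2}\circ H_{f_1}$ by Lemma 4. The second computes $H_{f_1+f_2}$ by definition. This proves the isomorphism in Theorem 1.

## 6. Gradings and conformal vectors

We now prove the last sentence of Theorem 1. It is needed only for the statements about characters and central charges.

**Gradings.** The weight grading of $C(\mathfrak u_0,q;M)$ defined by $h$ is the grading of the iterated reduction, because $(\widehat h_2)_{(0)}$ acts on all fields by their $h_2$-eigenvalues. The maps (6) preserve weight.

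In each use of Lemma 3 above, $x$ and $y$ are eigenvectors of $\operatorname{ad}h$ whose eigenvalues add up to $1$. The element $Y$ has the same weight as $\beta$. So $\gamma Y$ has weight one, and $\sigma$ preserves weight.

**Conformal vectors.** Suppose that $V$ has a conformal vector $L$ for which the currents are primary of weight one. An example is $V^k(\mathfrak g)$ at noncritical level. Put
$$L(\mathfrak u)=L+\partial h+L^{\mathrm{gh}}_{\mathfrak u},$$
where $L_{\mathfrak u}^{\mathrm{gh}}$ is the standard conformal vector of $\Phi(\mathfrak u)\otimes F(\mathfrak u)$ that gives the generators the weights of §2. By definition, $L(\mathfrak u_1)$ represents the conformal vector of $H_f(V)$.

The conformal vector of the iterated reduction is obtained by applying this recipe twice. The term $\partial\widehat h_2$ adds $\partial h_2$ and shifts the weights of the first set of ghosts by their $h_2$-eigenvalues. So the result is $L(\mathfrak u_0)$. It lies in $T(A^{<0}\oplus Z^0)$, and hence is respected by the isomorphism of Lemma 4.

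In Lemma 3 we have $L(\mathfrak u)=L(\mathfrak u')+L_K$, with $L_K$ a quadratic conformal vector of $K$. The element $Y$ is primary. Indeed, its possible anomalies are multiples of
$$(h|y),\qquad \operatorname{tr}_{\mathfrak u'}\operatorname{ad}y,\qquad \operatorname{tr}_{\mathfrak u'}(\operatorname{ad}h\operatorname{ad}y),$$
and these vanish because $y$ is a nilpotent eigenvector of $\operatorname{ad}h$. So $\gamma Y$ is primary of weight one, and its zero mode kills $L(\mathfrak u)$. Thus
$$\sigma L(\mathfrak u)=L(\mathfrak u')+L_K.$$
Likewise $\beta c$ is primary of weight one, so $L_K$ is closed. It has no constant term, so it is exact. Hence the classes of $L(\mathfrak u)$ and $L(\mathfrak u')$ correspond. This completes the proof of Theorem 1. ∎

## 7. Type A

Write $\mathbb C^N=E_1\oplus E_2$ with $\dim E_2\ge2$, and put $\mathfrak l=\mathfrak{sl}(E_2)$. Take a triple in $\mathfrak{sl}(E_1)$ and a triple in $\mathfrak l$. As a module over the two triples,
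$$\mathfrak l^\perp\cong\mathfrak{gl}(E_1)\oplus(E_1\otimes E_2^*)\oplus(E_1^*\otimes E_2).$$
The second triple acts trivially on the first summand. So $(\ast)$ holds whenever every Jordan block of $f_1$ on $E_1$ is at least as large as every Jordan block of $f_2$ on $E_2$.

Theorem 1 in this situation is the isomorphism of [GJ, Conjecture 4]. When $f_1$ has a single block, it includes all three cases of (2).

*Proof of Corollary 2.* We use induction on the number $n$ of parts, for all $N$ and $k$ at once. If $N_{n-1}\le1$, all reductions after the first are the identity and there is nothing to prove. Otherwise take $\dim E_1=\lambda_n$, with $f_1$ regular on $E_1$ and $f_2$ of type $(\lambda_1,\dots,\lambda_{n-1})$. Theorem 1 gives
$$H_{f_\lambda}\simeq H_{f_{(\lambda_1,\dots,\lambda_{n-1})}}\circ H_{f_{\widehat\lambda_n}}.$$
By the proof of Lemma 4, the functor $H_{f_{\widehat\lambda_n}}$ takes algebras and modules in $\mathrm{KL}_k(\mathfrak{sl}_N)$ to algebras and modules in $\mathrm{KL}_{k'}(\mathfrak{sl}_{N_{n-1}})$. Apply the induction hypothesis there.

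The isomorphisms preserve gradings and conformal vectors. So the $q$-characters and central charges agree, which is Theorem B of [CFLN]. ∎

**Example.** For the first isomorphism in (2), take $f_1=E_{21}$ and $f_2=E_{43}$ in $\mathfrak{sl}_4$, where the $E_{ab}$ are matrix units. Then
$$\mathfrak u_1=\langle E_{12},E_{34},E_{14},E_{32}\rangle,\qquad \mathfrak u_0=\mathfrak u_1\oplus\langle E_{13},E_{42}\rangle,\qquad q(E_{34})=\Phi_{E_{14}}\Phi_{E_{32}}.$$
All of §5 reduces to two uses of Lemma 3, with $(x,y)=(E_{32},E_{13})$ and then $(-E_{14},E_{42})$. The other two cases of (2) also take two steps each, at $s=1$ and at $s=0$ respectively.

**Remark (other good gradings).** We have used Dynkin gradings, as in [CFLN, §2]. The same argument shows that the functor $H_f$ is unchanged, up to $\simeq$, if another good grading $\operatorname{ad}h'$ is used.

By [EK, Lemma 1.1], the triple can be chosen so that $h'-h$ commutes with it. The kernel of $\operatorname{ad}f$ has nonpositive degree for $h$ and for $h'$, hence for $h+s(h'-h)$ with $0\le s\le1$. This replaces $(\ast)$. Then §5 applies with $\mathfrak l=0$, $f_2=0$, $q=0$, and with $h'-h$ in place of $h_2$.
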